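\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A short proof of the asymptotic formula for moments of higher ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldherr obtained a formula with polynomial error for the even moments of
Garvan's $T$-rank when $T<24$. We derive it by Poisson summation and a
shift of contour, without mock Jacobi forms. The proof covers every odd
$T$ and gives a smaller error term.
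\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Dyson's rank \cite{Dy} and the crank of Andrews and Garvan \cite{AnGa}
are the two statistics that account combinatorially for Ramanujan's
partition congruences. Garvan \cite{Ga1} placed them in one family. For
odd $T\geq1$, let $N_T(m,n)$ be given by
\begin{equation}\label{def}
\sum_{n\geq0}N_T(m,n)q^n=\frac1{(q)_\infty}\sum_{j\geq1}(-1)^{j-1}
q^{\frac j2(Tj-1)+|m|j}(1-q^j),\qquad (q)_\infty:=\prod_{j\geq1}(1-q^j).
\end{equation}
The crank corresponds to $T=1$ and the rank to $T=3$. We study the
moments and their generating functions,
\[
m_T^r(n):=\sum_{m\in\Z}m^rN_T(m,n),\qquad
M_T^r(q):=\sum_{n\geq0}m_T^r(n)q^n .
\]

For $T=1,3$ these moments were introduced by Atkin and Garvan
\cite{AtGa}. Bringmann, Mahlburg, and Rhoades determined their growth in
\cite{BMR1}, and in \cite{BMR2} they evaluated them up to a polynomial
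error. Waldherr \cite{Wa} extended the latter result to $T<24$ and found
that a second sum, made of integrals of Bessel functions, appears once
$T>3$. He writes the two-variable generating function in terms of $T$
Appell--Lerch sums of level one, passes to Zwegers' completions, shows
that the non-holomorphic terms cancel, and expands three kinds of pieces
separately. Several of these steps are deferred to his thesis. Recently
Jin and Jo \cite{JJ} used harmonic Maass forms to obtain exact formulas
of another kind, which express the moments through coefficients of
Maass--Poincar\'e series.

Our aim is a direct proof of Waldherr's formula. We apply Poisson
summation to the undivided Appell--Lerch sum and move each of the
resulting integrals to its saddle point. The pole at the origin gives the
first sum in the formula, the shifted integrals give the second, and all
other poles are negligible term by term. Thus the transformed series
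never has to be recognized as a modular object. The only modular input is
the transformation law of $(q)_\infty$.

The tools are not new. Poisson summation followed by this shift of
contour is the method of Andrews \cite{An}, which continues work of
Watson and Dragonette. Bringmann applied it to the second rank moment
\cite{Br1} and to ranks in residue classes \cite[Section 2]{Br2}, and she
remarks in \cite{Br2} that it adapts to Garvan's ranks. Treating all
moments together as Taylor coefficients is the idea of \cite{BMR2}.
Truncating a Mordell integral to its growing part is due to Bringmann and
Mahlburg \cite{BM}. The saving here comes from using the first method
with a free elliptic variable, and from estimating the remaining residues
and integrals without reassembling them.

In the following statement $I$ is the modified Bessel function and
$\sigma:=(k,T)$. The constants $\kappa,\kappa^*$, the Kloosterman sums
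$K$, and the Bessel integral $\mathcal I$ are defined in
\eqref{kappa}, \eqref{kloost}, and \eqref{besselint}.

\begin{theoremA}
Let $T\geq1$ be odd and $r\geq2$ even. For $n\geq2$,
\begin{align*}
m_T^r(n)={}&2\pi\sum_{k\leq\sqrt n}\frac{K_k(n)}k
\sum_{2a+2b+2c=r}\kappa(a,b,c)(kT)^a(24n-1)^{\frac a2+c-\frac34}
I_{a+2c-\frac32}\Bigl(\tfrac{\pi\sqrt{24n-1}}{6k}\Bigr)\\
&+2\pi\sum_{k\leq\sqrt n}\ \sum_{\substack{\xi\in\frac12+\Z\\ \xi^2<T/12}}\
\sum_{0<|t|<\frac T2}\ \sum_{l=0}^{\frac k\sigma-1}
\frac{K_{\xi,t,l;k}(n)}k\sum_{2a+(2b+1)+c=r}
\kappa^*(a,b,c)(kT)^{a-\frac12}\sigma^{c+\frac12}\\
&\qquad\times\bigl(2n-\tfrac1{12}\bigr)^{\frac{a+c}2-\frac14}
\bigl(\tfrac1{12}-\tfrac{\xi^2}T\bigr)^{\frac34-\frac{a+c}2}\,
\mathcal I_{\xi,t,l;k}\bigl(c,-\tfrac12-a-c;n\bigr)+E_{r,T}(n),
\end{align*}
where $E_{2,T}(n)=O_T(n^{3/4}\log n)$, and
$E_{r,T}(n)=O_{r,T}(n^{r-3/2})$ for $r\geq4$.
\end{theoremA}

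For $T<24$ this is \cite[Theorem A]{Wa}, where the errors are
$O(n\log n)$ and $O(n^{r-1})$. The formulas printed in \cite{Wa} contain
some slips, and it is the corrected statement that we prove.
Section \ref{compare} lists the corrections and matches the two
notations. Waldherr's second theorem also follows for all $T$.

\begin{theoremB}
Let $T\geq1$ be odd and $r\geq2$ even, and let $B_r$ be the Bernoulli
polynomial. As $n\to\infty$,
\[
m_T^r(n)\sim2\sqrt3\,(-1)^{\frac r2}B_r\bigl(\tfrac12\bigr)
(24n)^{\frac r2-1}e^{\pi\sqrt{2n/3}}.
\]
If $T\geq3$, then
\[
m_{T-2}^r(n)-m_T^r(n)\sim\frac{\sqrt3}\pi\,r(r-1)(-1)^{\frac r2+1}
B_{r-2}\bigl(\tfrac12\bigr)(24n)^{\frac r2-\frac32}e^{\pi\sqrt{2n/3}},
\]
so this difference is eventually positive.
\end{theoremB}

For combinatorial proofs of the inequality between the moments, see
Garvan \cite{Ga2} and Dixit and Yee \cite{DY}.

\section{Preliminaries and Notation}

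We fix $T$ and $r$, and implied constants may depend on them. The
integers $0\leq h<k$ are coprime, so $hk+h+k$ is odd. The variable $\xi$
runs over $\frac12+\Z$. We take $\re z>0$, use principal powers of $z$,
and write
\[
\tau:=\tfrac1k(h+iz),\qquad q:=e^{2\pi i\tau}.
\]

\subsection{Classical formulas}
Let $s(h,k)$ be the Dedekind sum and $\omega_{h,k}:=e^{\pi is(h,k)}$.
If $hh'\equiv-1\pmod k$, then \cite[Theorem 5.1]{Ap}
\begin{equation}\label{eta}
\frac1{(q)_\infty}=\frac{\omega_{h,k}\,z^{\frac12}
e^{\frac\pi{12k}(\frac1z-z)}}{(q_1)_\infty},\qquad
q_1:=e^{\frac{2\pi i}k(h'+\frac iz)}.
\end{equation}
For real $p$ and $x>0$ we have \cite[Sections 6.22 and 7.23]{Wat}
\begin{equation}\label{bessel}
I_p(x)=\frac{(x/2)^p}{2\pi i}\int_\Gamma w^{-p-1}e^{w+\frac{x^2}{4w}}\,dw,
\qquad I_p(x)\sim\frac{e^x}{\sqrt{2\pi x}}\quad(x\to\infty),
\end{equation}
where $\Gamma$ comes from $-\infty$, circles the origin counterclockwise,
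and returns to $-\infty$.

\subsection{Notation}
For integers $a,b,c\geq0$ put
\begin{equation}\label{kappa}
\begin{aligned}
\kappa(a,b,c)&:=\frac{(2a+2b+2c)!}{a!\,(2b+1)!\,(2c)!}\,
\frac{(-1)^{a+c}B_{2c}(\frac12)}{\pi^a2^{2a+2b}},\\
\kappa^*(a,b,c)&:=\frac{(2a+2b+1+c)!}{a!\,(2b+1)!\,c!}\,
\frac{(-1)^{a+c+1}}{\pi^a2^{2a+2b+1}}.
\end{aligned}
\end{equation}
Let $D^r$ extract the coefficient of $(2\pi iu)^r/r!$ from a function
holomorphic at $u=0$. Multiplying the series for $\sin$, for $\exp$, and
$\frac{x/2}{\sin(x/2)}=\sum_c(-1)^cB_{2c}(\frac12)\frac{x^{2c}}{(2c)!}$,
we get
\begin{align}
Q&:=D^r\Bigl[e^{\frac{\pi kTu^2}z}\frac{\sin\pi u}{\sinh(\pi u/z)}\Bigr]
=\sum_{2a+2b+2c=r}\kappa(a,b,c)(kT)^az^{1-a-2c},\label{Q}\\
P(w)&:=D^r\Bigl[e^{\frac{\pi kTu^2}z-\frac{2\pi iwu}z}\sin\pi u\Bigr]
=i\sum_{2a+(2b+1)+c=r}\kappa^*(a,b,c)(kT)^aw^cz^{-a-c}.\label{P}
\end{align}
We abbreviate $\nu:=2n-\frac1{12}$ and $\beta:=\frac1{12}-\frac{\xi^2}T$.

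The remaining notation serves to put the result in Waldherr's form and is
not used before Section \ref{proofs}. Let $\gamma:=T/\sigma$. For
integers $|t|<\frac T2$ and $0\leq l<\frac k\sigma$ set
\[
\varrho:=\gamma\xi-\sgn(\xi)\tfrac T2\in\Z,\qquad
\mu:=T\bigl(l+\tfrac12\bigr)-t,\qquad
\alpha:=\tfrac\mu{\gamma k}-\tfrac12,
\]
\[
g(\xi,\mu):=\sum_{j=0}^{k-1}(-1)^je^{\frac{\pi ij}k(Thj-2\xi-2\mu h)},
\qquad
U_{h,k}(\xi,t,l):=\frac{\sgn\xi}{i\sqrt{k\sigma}}\,
e^{\frac{2\pi i\alpha\xi}\sigma}g(\xi,\mu).
\]
The Kloosterman sums, taken over $0\leq h<k$ with $(h,k)=1$, are
\begin{equation}\label{kloost}
K_k(n):=\sum_h\omega_{h,k}e^{-\frac{2\pi inh}k},\qquad
K_{\xi,t,l;k}(n):=\sum_h\omega_{h,k}e^{-\frac{2\pi inh}k}U_{h,k}(\xi,t,l).
\end{equation}
When $\beta>0$ we put $\lambda:=\gamma\sqrt{\beta/T}$ and
\begin{equation}\label{besselint}
\mathcal I_{\xi,t,l;k}(c,d;n):=\int_{-1}^1
\frac{(\lambda x)^ce^{2\pi\alpha\lambda x}}
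{\cosh\pi(\lambda x+\frac{i\varrho}T)}\,(1-x^2)^{\frac{d+1}2}
I_{-d-1}\Bigl(\tfrac{2\pi}k\sqrt{\beta\nu(1-x^2)}\Bigr)dx .
\end{equation}

\section{The Moments as Taylor Coefficients of an Appell--Lerch Sum}

We work with the sum
\[
S(u):=\sum_{j\in\Z}\frac{(-1)^je^{\pi iTj^2\tau}}{\sin\pi(u+j\tau)}.
\]

\begin{lem}\label{taylor}
The function $\sin(\pi u)S(u)$ is holomorphic at $u=0$, and
$D^r[\sin(\pi u)S(u)]=(q)_\infty M_T^r(q)$.
\end{lem}

\begin{proof}
Let $x=e^{2\pi iu}$ with $|\im u|<\im\tau$. For $j\geq1$,
\[
\frac{\sin\pi u}{\sin\pi(u\pm j\tau)}
=q^{\frac j2}\frac{1-x^{\pm1}}{1-x^{\pm1}q^j}
=q^{-\frac j2}(1-q^j)\sum_{m\geq1}(1-x^{\pm m})q^{mj}.
\]
Hence, with locally uniform convergence,
\[
\sin(\pi u)S(u)=1+\sum_{m\in\Z}(x^m-1)\sum_{j\geq1}(-1)^{j-1}
q^{\frac j2(Tj-1)+|m|j}(1-q^j).
\]
Now use $D^r[x^m-1]=m^r$ and \eqref{def}.
\end{proof}

\section{A Transformation Law for $M_T^r(q)$}

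Poisson summation will lead to the kernel
\[
G_\xi(s):=\frac1k\sum_{j=0}^{k-1}
\frac{(-1)^je^{\frac{\pi ij}k(Thj-2\xi)}}{\sin\frac\pi k(jh+s)}.
\]
Its poles are the integers, and at each of them exactly one summand is
singular. So the poles are simple, every residue has modulus $1/\pi$, and
the residue at $0$ is $1/\pi$. Modulo $1$, the $k$ numbers
$(jh-\xi/T)/k$ are spaced $1/k$ apart and have distance at least
$1/(2Tk)$ from $0$. Since $|\sin w|\geq|\sin\re w|$, it follows that
\begin{equation}\label{Gbound}
G_\xi\bigl(iy-\tfrac\xi T\bigr)\ll\log2k
\qquad\text{uniformly in $h$, $\xi$, and $y\in\R$.}
\end{equation}

Let $\mathcal R$ be the set of pairs $(\xi,m)$ in which $m$ is an integer
strictly between $0$ and $-\xi/T$. For such a pair put
$\zeta_{\xi,m}:=\pi\sgn(\xi)\Res_{s=m}G_\xi(s)$. Then
\begin{equation}\label{poles}
|\zeta_{\xi,m}|=1,\qquad |Tm+\xi|<|\xi|,\qquad m(Tm+2\xi)<-|m\xi|<-1 .
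\end{equation}

\begin{prop}\label{trans}
For $\re z>0$,
\begin{align*}
z\,(q)_\infty M_T^r(q)=Q
&+2\sum_{(\xi,m)\in\mathcal R}\zeta_{\xi,m}\,P\bigl(-i(Tm+\xi)\bigr)\,
e^{\frac\pi{kz}m(Tm+2\xi)}\\
&+\sum_\xi\int_\R G_\xi\bigl(iy-\tfrac\xi T\bigr)P(Ty)\,
e^{-\frac\pi{kz}(Ty^2+\xi^2/T)}\,dy .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{Gbound} and \eqref{poles} both sides are holomorphic for
$\re z>0$, so we may assume $z>0$. Take $0<u<1/k$. The $j$-th term of
$S(u)$ is $f_j(j)$, where
\[
f_j(x):=\frac{(-1)^je^{\frac{\pi iThj^2}k}e^{-\frac{\pi Tzx^2}k}}
{\sin\frac\pi k(jh+ku+ixz)}
\]
is a Schwartz function on $\R$. We have $f_{j+k}=-f_j$ because
$hk+h+k$ is odd. Poisson summation therefore gives
\[
S(u)=\sum_{j=0}^{k-1}\sum_{m\in\Z}(-1)^mf_j(j+km)
=\sum_\xi\frac1k\sum_{j=0}^{k-1}\int_\R f_j(x)e^{\frac{2\pi i\xi(x-j)}k}dx .
\]
In the variable $s=ku+ixz$ this reads
\[
ze^{-\frac{\pi kTu^2}z}S(u)=\sum_\xi\frac1i\int_{ku-i\infty}^{ku+i\infty}
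G_\xi(s)\,e^{\frac\pi{kz}s(Ts+2\xi)-\frac{2\pi u}z(Ts+\xi)}\,ds .
\]
The integrand has Gaussian decay in vertical strips, so we may move the
$\xi$-th line to $\re s=-\xi/T$. We cross the pole at $0$ exactly when
$\xi>0$, and these residues contribute
\[
2\sum_{\xi>0}e^{-\frac{2\pi u\xi}z}=\frac1{\sinh(\pi u/z)}.
\]
The other poles crossed are those listed in $\mathcal R$. Thus
\begin{align*}
ze^{-\frac{\pi kTu^2}z}S(u)=\frac1{\sinh(\pi u/z)}
&+2\sum_{(\xi,m)\in\mathcal R}\zeta_{\xi,m}\,
e^{\frac\pi{kz}m(Tm+2\xi)-\frac{2\pi u}z(Tm+\xi)}\\
&+\sum_\xi\int_\R G_\xi\bigl(iy-\tfrac\xi T\bigr)
e^{-\frac\pi{kz}(Ty^2+\xi^2/T)-\frac{2\pi iTyu}z}\,dy .
\end{align*}
By \eqref{Gbound} and \eqref{poles}, the sums and integrals converge
uniformly for complex $|u|\leq1/(4k)$. After multiplication by
$e^{\pi kTu^2/z}\sin\pi u$ the identity therefore extends to a
neighborhood of $u=0$, and $D^r$ may be applied termwise.
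Lemma \ref{taylor}, \eqref{Q}, and \eqref{P} give the claim.
\end{proof}

\section{Asymptotic Expansion of $M_T^r(q)$ at Roots of Unity}

We now divide by $(q)_\infty$ and keep only the exponentials that grow as
$z\to0$.

\begin{prop}\label{asym}
If $\re\frac1{kz}\geq\frac12$, then
\begin{align*}
M_T^r(q)={}&\omega_{h,k}z^{-\frac12}e^{-\frac{\pi z}{12k}}
\Biggl(Qe^{\frac\pi{12kz}}+\sum_{\xi^2<T/12}\int_{Ty^2<\beta}
G_\xi\bigl(iy-\tfrac\xi T\bigr)P(Ty)e^{\frac{\pi(\beta-Ty^2)}{kz}}dy\Biggr)\\
&+O\bigl(|z|^{\frac12-r}\log2k\bigr).
\end{align*}
\end{prop}

\begin{proof}
The hypothesis gives $|q_1|\leq e^{-\pi}$, so
$1/(q_1)_\infty=1+O(|q_1|)$. Since $|q_1|=|e^{-2\pi/(kz)}|$, we obtain,
uniformly for real $v\leq\frac1{12}$,
\begin{equation}\label{cut}
\frac{e^{\frac{\pi v}{kz}}}{(q_1)_\infty}
=\mathbf 1_{v>0}\,e^{\frac{\pi v}{kz}}+O\bigl(e^{\frac{\pi v}2}\bigr).
\end{equation}
It also gives $k|z|\leq2$, whence $Q\ll|z|^{1-r}$ and
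$P(w)\ll|z|^{1-r}(1+|w|)^r$ by \eqref{Q} and \eqref{P}.

Multiply Proposition \ref{trans} by $z^{-1}$ times \eqref{eta}, and apply
\eqref{cut} with
\[
v=\tfrac1{12},\qquad v=\tfrac1{12}+m(Tm+2\xi)<0,\qquad v=\beta-Ty^2
\]
in its three parts. The terms with $v>0$ form the stated main term. By
\eqref{Gbound} and \eqref{poles}, the errors add up to
\[
\ll|z|^{\frac12-r}\Biggl(1+\sum_{(\xi,m)\in\mathcal R}(1+|\xi|)^r
e^{-\frac\pi2|m\xi|}+\log(2k)\sum_\xi\int_\R(1+|y|)^r
e^{-\frac\pi2(Ty^2+\xi^2/T)}dy\Biggr).
\]
Both sums converge and depend only on $r$ and $T$.
\end{proof}

\section{The Circle Method}

Apply Cauchy's formula on $|q|=e^{-2\pi/n}$, and cut this circle at the
mediants of the Farey fractions of order $N=\lfloor\sqrt n\rfloor$. With
$z=\frac kn-ik\phi$ we get
\begin{equation}\label{cauchy}
m_T^r(n)=\sum_{k\leq\sqrt n}\sum_he^{-\frac{2\pi inh}k}
\int_{-\vartheta'}^{\vartheta''}M_T^r(q)\,e^{\frac{2\pi nz}k}\,d\phi .
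\end{equation}
Each of $k\vartheta'$ and $k\vartheta''$ equals $1/(k+k')$ for a
neighboring denominator $k'$. As $N+1\leq k+k'\leq2N$, both lie between
$1/(2\sqrt n)$ and $1/\sqrt n$. Hence $|z|^2\leq2/n$ and
$\re\frac1{kz}=1/(n|z|^2)\geq\frac12$, so Proposition \ref{asym} applies
on every arc.

\subsection{The integrals over the main terms}
One lemma covers both main terms. Its proof is the usual passage to a
Hankel contour, for which \cite{Wa} credits Lehner.

\begin{lem}\label{hankel}
Fix $d\in\R$. Uniformly in $h$, $k\leq\sqrt n$, and $0<v\leq\frac1{12}$,
\[
\int_{-\vartheta'}^{\vartheta''}z^de^{\frac\pi k(\nu z+\frac vz)}d\phi
=\frac{2\pi}k\Bigl(\frac v\nu\Bigr)^{\frac{d+1}2}
I_{-d-1}\Bigl(\frac{2\pi\sqrt{v\nu}}k\Bigr)+O_d\bigl(n^{-\frac d2-1}\bigr).
\]
\end{lem}

\begin{proof}
The left side is $\frac1{ik}\int z^de^{\frac\pi k(\nu z+v/z)}dz$, taken
upward along a segment of $\re z=k/n$. Join both endpoints to $-\infty$
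by horizontal rays. By \eqref{bessel} with $w=\pi\nu z/k$, the integral
over the completed path is the stated main term. On either ray write
$\re z=\frac kn(1-x)$ with $x\geq0$. Then
\[
\tfrac12\leq\sqrt n\,|z|\leq2+x,\qquad \re\tfrac1{kz}\leq4,\qquad
|e^{\pi\nu z/k}|\leq e^{2\pi-\pi x},\qquad \tfrac1k|dz|=\tfrac1n\,dx .
\]
So the rays contribute
$\ll_d n^{-\frac d2-1}\int_0^\infty(2+x)^{|d|}e^{-\pi x}dx$.
\end{proof}

\subsection{Summing the errors}\label{errors}
Insert Proposition \ref{asym} into \eqref{cauchy}. We have
$|e^{2\pi nz/k}|=e^{2\pi}$ and $|z|^2=k^2(n^{-2}+\phi^2)$, so its error
term contributes
\[
\ll\sum_{k\leq\sqrt n}k^{\frac32-r}\log(2k)\int_\R
(n^{-2}+\phi^2)^{\frac14-\frac r2}d\phi
\ll n^{r-\frac32}\sum_{k\leq\sqrt n}k^{\frac32-r}\log2k .
\]
This is $O(n^{3/4}\log n)$ for $r=2$ and $O(n^{r-3/2})$ for $r\geq4$.

In the main term, expand $Q$ and $P$ by \eqref{Q} and \eqref{P}, and
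apply Lemma \ref{hankel}, under the integral over $y$ where there is one.
The monomials $k^az^d$ that occur have $d=\frac12-a-2c$ in the first case
and $d=-\frac12-a-c$ in the second. In both cases $a-d\leq r-\frac12$.
The ranges of $\xi$ and $y$ are bounded, $k\leq\sqrt n$, and there are at
most $n$ arcs. By \eqref{Gbound}, the errors from Lemma \ref{hankel}
therefore total $O(n^{\frac r2-\frac14}\log n)$. This too is within the
bounds claimed for $E_{r,T}(n)$.

\section{Proof of the Main Theorems}\label{proofs}

\subsection{Proof of Theorem A}
All estimates are now in place. To reach the stated form of the second
sum, we expand the kernel in a geometric series.

\begin{lem}\label{kernel}
For real $y$,
\[
iG_\xi\bigl(iy-\tfrac\xi T\bigr)=\sqrt{\frac\sigma k}\,
\sum_{|t|<\frac T2}\ \sum_{l=0}^{\frac k\sigma-1}U_{h,k}(\xi,t,l)\,
\frac{e^{2\pi\alpha\gamma y}}{\cosh\pi(\gamma y+\frac{i\varrho}T)}.
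\]
Moreover $U_{h,k}(\xi,t,l)=0$ unless $t\gamma h\equiv\varrho\pmod T$, and
each summand with $t=0$ is odd in $\xi$.
\end{lem}

\begin{proof}
For $\im w<0$ we have $1/\sin w=2i\sum_\mu e^{-2i\mu w}$, summed over
$\mu=\frac12,\frac32,\dots$. Since $g(\xi,\mu)$ is unchanged by
$\mu\mapsto\mu+\gamma k$, for $\im s<0$ we obtain
\[
G_\xi(s)=\frac{2i}k\sum_{\mu>0}g(\xi,\mu)e^{-\frac{2\pi i\mu s}k}
=\frac1{k\sin\pi\gamma s}\sum_{0<\mu<\gamma k}g(\xi,\mu)
e^{-2\pi i\alpha\gamma s}.
\]
The outer expressions agree for all $s$ by continuation. Each $\mu$ in
the last sum equals $T(l+\frac12)-t$ for exactly one pair $(t,l)$. At
$s=iy-\xi/T$ we have
$\sin\pi\gamma s=-\sgn(\xi)\cosh\pi(\gamma y+i\varrho/T)$, and the
formula follows.

The shift $j\mapsto j+k/\sigma$ multiplies the summand of $g(\xi,\mu)$ by
\[
(-1)^{hk+h+k}e^{\frac{2\pi i(th-\xi)}\sigma}
=e^{\frac{2\pi i(t\gamma h-\varrho)}T},
\]
which is a $\sigma$-th root of unity. So the summand has period $k$, and
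$g(\xi,\mu)$ vanishes unless $t\gamma h\equiv\varrho\pmod T$.

Let $t=0$. As $\varrho$ is odd in $\xi$, the summands for $\pm\xi$ both
vanish unless $T\mid\varrho$. In that case they have the same
denominator, and $e^{2\pi i\xi/\sigma}=-1$. The substitution
$j\mapsto2l+1-j$ then gives
\[
g(\xi,\mu)=-e^{-\frac{2\pi i\xi(2l+1)}k}g(-\xi,\mu)
=e^{-\frac{4\pi i\alpha\xi}\sigma}g(-\xi,\mu),
\]
that is, $U_{h,k}(\xi,0,l)=-U_{h,k}(-\xi,0,l)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We collect the main terms produced by Lemma \ref{hankel} in
Section \ref{errors}. Those coming from $Q$ have $v=\frac1{12}$ and
$d=\frac12-a-2c$. Since $\nu/v=24n-1$, they form the first sum of the
theorem.

Those coming from $P$ have $v=\beta-Ty^2$ and $d=-\frac12-a-c$. For given
$h,k,\xi,a,b,c$ they contribute $\omega_{h,k}e^{-2\pi inh/k}$ times
\[
\frac{2\pi}k\kappa^*(a,b,c)(kT)^a\int_{Ty^2<\beta}
iG_\xi\bigl(iy-\tfrac\xi T\bigr)(Ty)^c
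\Bigl(\frac v\nu\Bigr)^{\frac{d+1}2}
I_{-d-1}\Bigl(\frac{2\pi\sqrt{v\nu}}k\Bigr)dy .
\]
Insert Lemma \ref{kernel}. The terms with $t=0$ cancel between $\xi$ and
$-\xi$. In the others put $y=x\sqrt{\beta/T}$, so that
$\gamma y=\lambda x$, $Ty=\sigma\lambda x$, and $v=\beta(1-x^2)$. The
part of the integral belonging to $(t,l)$ becomes
\[
U_{h,k}(\xi,t,l)\,(kT)^{-\frac12}\sigma^{c+\frac12}
\nu^{-\frac{d+1}2}\beta^{\frac d2+1}\,\mathcal I_{\xi,t,l;k}(c,d;n).
\]
Summation over $h$ gives the second sum of the theorem.
\end{proof}

\subsection{Proof of Theorem B}
For $p\geq0$ the function $w^{-p}I_p(w)$ is a power series with
nonnegative coefficients, so
$(1-x^2)^{-p/2}I_p(w\sqrt{1-x^2})\leq I_p(w)$ for $w>0$ and $|x|<1$. We
use this in \eqref{besselint} with $p=a+c-\frac12$, which is positive
because $c$ is odd. The denominator there has modulus at least
$|\cos(\pi\varrho/T)|\gg1$. Hence
$\mathcal I\ll e^{2\pi\sqrt{2n\beta}}$, where
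$\beta\leq\frac1{12}-\frac1{4T}$. The number of terms and all other
factors are bounded by a power of $n$. So the second sum in Theorem A is
$O(e^{(\pi\sqrt{2/3}-\delta)\sqrt n})$ for some $\delta>0$. By
\eqref{bessel}, so is the part of the first sum with $k\geq2$.

For $k=1$ we have $K_1(n)=1$, and by \eqref{bessel} the term $(a,b,c)$ is
asymptotic to
\[
2\sqrt3\,\kappa(a,b,c)\,T^a(24n)^{\frac r2-1-\frac a2-b}e^{\pi\sqrt{2n/3}}.
\]
The term $(0,0,\frac r2)$ dominates. In $m_{T-2}^r(n)-m_T^r(n)$ the terms
with $a=0$ cancel exactly, as they do not depend on $T$, and
$(1,0,\frac r2-1)$ dominates. Both asymptotic formulas now follow from
\[
\kappa\bigl(0,0,\tfrac r2\bigr)=(-1)^{\frac r2}B_r\bigl(\tfrac12\bigr),
\qquad
\kappa\bigl(1,0,\tfrac r2-1\bigr)
=\frac{r(r-1)}{4\pi}(-1)^{\frac r2}B_{r-2}\bigl(\tfrac12\bigr).
\]
Their constants are positive because $(-1)^cB_{2c}(\frac12)>0$ for all
$c\geq0$. \qed

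\subsection{Comparison with Waldherr's statements}\label{compare}
The proofs above do not depend on this subsection. Let $T<24$, so that at
most $\xi=\pm\frac12$ occur in Theorem A.

In \cite{Wa} the second sum runs over integers $|\varrho|<T/2$ with
$\frac1{12}-\frac{\sigma^2}{T^3}(\frac T2-|\varrho|)^2>0$, and its
Kloosterman sum is restricted by $t\gamma h\equiv\varrho\pmod T$. The
congruence forces $\gamma\mid\varrho$, and the inequality then forces
$|\varrho|=(T-\gamma)/2$. These are our values of $\varrho$ at
$\xi=\pm\frac12$. The left side of the inequality is then our $\beta$,
the congruence is that of Lemma \ref{kernel}, and
$\alpha_{T,t}(l,k/\sigma)$ in \cite{Wa} is our $\alpha$. If $\sigma=1$,
both signs of $\xi$ give $\varrho=0$, and \cite{Wa} writes the two terms
as one. There are four corrections.

\begin{enumerate}
\item The second sum in \cite{Wa} has $(kT)^{b-1/2}$ where we have
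$(kT)^{a-1/2}$. The exponent $a$ is forced by \eqref{P}.

\item The Bessel integral in \cite{Wa} has $(\lambda x+i\varrho/T)^c$
where we have $(\lambda x)^c$. The summand $i\varrho/T$ comes from the
shift of contour in \cite[Lemma 5.4]{Wa}, but it is cancelled by the
exponential factor linear in $u$ on the left side of that lemma.

\item In the notation of \cite{Wa}, the transformation of $\eta$ gives
\[
\omega_{h,k}=-i^{3/2}\chi(h,[-h]_k,k)^{-1}e^{\frac{\pi i}{12k}(h-[-h]_k)}.
\]
The expression $h-[-h]_k$ is printed as $h-[h]_k$ in $K_k(n)$, and as
$h+[-h]_k$ in the multiplier $U_H^*$ of the second Kloosterman sum.

\item The second formula of \cite[Theorem B]{Wa} lacks the factor
$1/\pi$ from $\kappa(1,0,\frac r2-1)$.
\end{enumerate}

Finally, the corrected $U_H^*$ equals our $\omega_{h,k}U_{h,k}$, summed
over both signs of $\xi$ if $\sigma=1$. To see this, put
$V:=(-1)^le^{\pi i\varrho/T+\pi ih(\mu^2-t^2)/(Tk)}$. By definition,
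\[
U_H^*=-\omega_{h,k}\,U_\theta^*\cdot
U_H\bigl(T,t,l,\gamma h,\tfrac k\sigma\bigr)e^{2\pi i\varrho\alpha/T},
\]
and multiplying out the exponent of $U_H$ shows that the factor after the
dot is $i^{3/2}V^{-1}$. In \cite{Wa}, $U_\theta^*$ stands for the leading
coefficient of $\sqrt{\gamma z/i}\,e^{-\pi t^2z/(Tk)}\theta(t\tau;T\tau)$
as $z\to0$, where
$\theta(t\tau;T\tau)=\sum_{w\in\frac12+\Z}e^{\pi iw+\pi i\tau(Tw^2+2tw)}$.
Setting $w=j-l-\frac12$ and applying Poisson summation as in
Proposition \ref{trans}, we find that this function equals
\[
i^{1/2}\sum_\xi V\,U_{h,k}(\xi,t,l)\,e^{-\frac{\pi\xi^2}{Tkz}}.
\]
Hence $U_\theta^*=i^{1/2}VU_{h,k}$, and the identification follows.

\end{document}
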